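\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Graph Eigenvalues and Centered Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wakhare showed that, for $2\le k\le n$, the $k$-th largest adjacency
eigenvalue of a graph $G$ with $n$ vertices obeys
\[
\lambda_k(G)\le \frac{\lambda_{\RR}(k-1)}{2(k-1)}\,n-1,
\]
where $\lambda_{\RR}(r)$ is the maximal absolute projection constant.
We give a direct proof, made of one dimension count and one chain of
inequalities, which uses only the spectral theorem. The complement graph,
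Ky Fan's principle, Weyl's inequality and the auxiliary bound on the smallest
eigenvalues are no longer needed. The constant $\lambda_{\RR}(r)$ has an
entrywise definition and a Banach space definition. We prove the bound for
each, without appealing to the theorem that they agree.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this note are finite and simple. If $G$ has $n$ vertices and
adjacency matrix $A$, we list the eigenvalues of $A$ as
\[
\lambda_1(G)\ge\lambda_2(G)\ge\cdots\ge\lambda_n(G),
\]
and we let $c_k$ be the supremum of $\lambda_k(G)/n$ over all graphs with
$n\ge k$. The study of $c_k$ began with Powers \cite{Pow89} and Hong
\cite{Hon93}. Disjoint cliques show that $c_k\ge 1/k$, and Nikiforov
\cite{Nik15} proved that $c_k\le 1/(2\sqrt{k-1})$ for $k\ge2$. Linz
\cite{Lin23} obtained $c_4\ge(1+\sqrt5)/12$ from the icosahedron, and Tang
\cite{Tan26} showed that $c_3=1/3$.

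Building on Tang's method, Wakhare \cite{Wak26} proved that
\begin{equation}\label{eq:main}
\lambda_k(G)\le \frac{\lambda_{\RR}(k-1)}{2(k-1)}\,n-1
\qquad(2\le k\le n).
\end{equation}
His abstract defines $\lambda_{\RR}(r)$ through the absolute entry sums of
orthogonal projections of rank $r$; we write $\beta_r$ for that quantity.
His introduction defines it through norms of projections in $\ell_\infty^n$.
The two constants are known to be equal \cite{Bas19,DL23}. Sivashankar
\cite{Siv26} independently obtained the explicit form of \eqref{eq:main}
stated in Corollary~\ref{cor:explicit}.

The shortest earlier proof of \eqref{eq:main} that we know is that of
Sivashankar, Tang and Wakhare \cite[Section~2]{STW26}, which follows the same
route as \cite{Tan26,Wak26,Siv26}. Ky Fan's minimum principle and an entrywise
estimate bound the sum of the $k-1$ smallest eigenvalues of a matrix.
Averaging turns this into a bound on one eigenvalue. That bound is applied to
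the complement of $G$, and Weyl's inequality carries it back to $G$. To reach
the Banach space constant, one then quotes the equality of the two constants.

This detour can be avoided by building the projection from the eigenvectors
of $G$ itself. Let $J$ be the all-ones matrix. The matrix
\[
S=2(A+I)-J
\]
has all its entries equal to $\pm1$, and it agrees with $2(A+I)$ on
\emph{centered} vectors, those whose coordinates sum to zero. Centering is a
single linear condition, so $k$ leading eigenvectors leave us $k-1$
dimensions. We pair $S$ with the projection onto these dimensions, and
\eqref{eq:main} follows at once. Each feature of the bound is visible in
this step: $k-1$ comes from centering, while the factor $2$ and the term
$-1$ come from the formula for $S$.

We claim only the shorter proof, and its ingredients have precedents.
Estimating a trace by the absolute entries of a projection is the central
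idea of \cite{Tan26,Wak26,Siv26}. The closest precedent for centering is in
Paulin's work on quadratic inequalities between $\lambda_2$ and $\lambda_3$
\cite[Section~3]{Pau26}. There a quadratic form on a three-dimensional space
is restricted to a centered plane, entries in $[0,1]$ are rescaled to
$[-1,1]$, and Cauchy interlacing is applied. Our dimension counts are of the
kind used in textbook proofs of the min-max theorem. Sign matrices appear in
Nikiforov's constructions \cite{Nik15} and in the formulas for projection
constants in \cite{CL10,Bas19}, and Theorem~\ref{thm:banach} uses the
standard trace duality argument of that subject.

Theorem~\ref{thm:main} below is \eqref{eq:main} with the entrywise constant,
and Theorem~\ref{thm:banach} is \eqref{eq:main} with the Banach space
constant. The only result we quote about projection constants is a numerical
estimate, used afterwards to list the explicit consequences.

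\section{Centered Projections}

\begin{defn}
For $n\ge r\ge1$, let $\mathcal P_r(n)$ be the set of real $n\times n$
orthogonal projections $Q=(q_{ij})$ of rank $r$, and put
\[
\beta_r:=\sup_{n\ge r}\ \frac1n\max_{Q\in\mathcal P_r(n)}
\sum_{i,j=1}^n|q_{ij}|.
\]
\end{defn}

\begin{thm}\label{thm:main}
If $G$ is a graph with $n$ vertices and $2\le k\le n$, then
\[
\lambda_k(G)\le\frac{\beta_{k-1}}{2(k-1)}\,n-1.
\]
\end{thm}

\begin{proof}
Put $r=k-1$ and $S=(s_{ij})=2(A+I)-J$, so that every $s_{ij}$ is $\pm1$.
Take orthonormal eigenvectors of $A$ for $\lambda_1(G),\dots,\lambda_k(G)$.
Their span has dimension $r+1$, so it contains an $r$-dimensional subspace $W$
of vectors with coordinate sum zero. A unit vector $x\in W$ has
$x^TAx\ge\lambda_k(G)$ and $Jx=0$, whence
\begin{equation}\label{eq:W}
x^TSx\ge2\bigl(\lambda_k(G)+1\bigr).
\end{equation}
Let $x_1,\dots,x_r$ be an orthonormal basis of $W$, and let
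$Q=\sum_t x_tx_t^T\in\mathcal P_r(n)$. Then
\[
2r\bigl(\lambda_k(G)+1\bigr)
\le\sum_{t=1}^r x_t^TSx_t
=\sum_{i,j=1}^n s_{ij}q_{ij}
\le\sum_{i,j=1}^n|q_{ij}|
\le\beta_r\,n.\qedhere
\]
\end{proof}

This proves the theorem as stated in the abstract of \cite{Wak26}. The same
matrix $S$ also leads straight to the Banach space constant.

\begin{defn}
The norm of an $n\times n$ matrix $P=(p_{ij})$ acting on $\ell_\infty^n$ is
$\|P\|=\max_i\sum_j|p_{ij}|$. For a subspace $Y\subseteq\RR^n$, let
$\lambda_{\RR}(Y,\ell_\infty^n)$ be the infimum of $\|P\|$ over all
projections $P$ onto $Y$, orthogonal or not. Put
\[
\lambda_{\RR}(r):=\sup\{\lambda_{\RR}(Y,\ell_\infty^n):
n\ge r,\ Y\subseteq\RR^n,\ \dim Y=r\}.
\]
\end{defn}

\begin{thm}\label{thm:banach}
If $G$ is a graph with $n$ vertices and $2\le k\le n$, then
\[
\lambda_k(G)\le\frac{\lambda_{\RR}(k-1)}{2(k-1)}\,n-1.
\]
\end{thm}

\begin{proof}
Keep $r$, $S$ and $W$ as above. Let $y_1,\dots,y_n$ be orthonormal
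eigenvectors of $S$ with eigenvalues $\sigma_1\ge\cdots\ge\sigma_n$. Some unit
vector $x\in W$ is orthogonal to $y_1,\dots,y_{r-1}$, so
$\sigma_r\ge x^TSx\ge2(\lambda_k(G)+1)$ by \eqref{eq:W}.

Let $P$ be any projection onto $Y=\operatorname{span}(y_1,\dots,y_r)$. Then
$y_t^TPy_t$ is $1$ for $t\le r$, because $Py_t=y_t$, and is $0$ for $t>r$,
because $Py_t\in Y$. Since $S=\sum_t\sigma_ty_ty_t^T$, we get
\[
2r\bigl(\lambda_k(G)+1\bigr)
\le\sigma_1+\cdots+\sigma_r
=\sum_{i,j=1}^n s_{ij}p_{ij}
\le\sum_{i,j=1}^n|p_{ij}|
\le n\|P\|.
\]
The infimum of the right side over $P$ is at most $n\lambda_{\RR}(r)$.
\end{proof}

The explicit bounds of \cite{Tan26,Wak26,Siv26} now follow as in \cite{Wak26}.

\begin{cor}\label{cor:explicit}
If $G$ is a graph with $n$ vertices and $3\le k\le n$, then
\[
\lambda_k(G)\le\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}\,n-1.
\]
\end{cor}

\begin{proof}
Der\k{e}gowska and Lewandowska \cite{DL23} proved that
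$\lambda_{\RR}(r)\le\bigl((r-1)\sqrt{r+2}+2\bigr)/(r+1)$ for $r\ge2$.
Insert this into Theorem~\ref{thm:banach} with $r=k-1$.
\end{proof}

For $k=3,4,5$ the coefficients of $n$ are $\frac13$, $\frac{1+\sqrt5}{12}$ and
$\frac{2+3\sqrt6}{40}$.

\begin{rem}
The weighted master inequality \cite[Theorem~2]{Wak26} played no part above.
For completeness we derive it in the same notation; this is essentially the
computation in \cite{STW26}. Let $M=(m_{ij})$ be real symmetric of order
$n\ge r$, with $m_{ii}\ge0$, and with $0\le m_{ij}\le1$ for $i\ne j$. Let
$Q\in\mathcal P_r(n)$ project onto the span of orthonormal eigenvectors for
the $r$ smallest eigenvalues of $M$. Both $\sum_{i,j}q_{ij}$ and all $q_{ii}$
are nonnegative, so
\[
-2\sum_{t=n-r+1}^n\lambda_t(M)=-2\tr(MQ)
\le\sum_{i,j=1}^n(1-2m_{ij})q_{ij}
\le\sum_{i,j=1}^n|q_{ij}|\le\beta_r\,n.
\]
\end{rem}

\end{document}
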